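\documentclass{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\Bigl\lvert#1\Bigr\rvert}

\begin{document}

\title[Exchangeability of kernel based Dirichlet sequences]{A short proof that kernel based Dirichlet sequences are exchangeable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_1\sim\nu$ and, given $X_1,\ldots,X_n$, let $X_{n+1}$ have law proportional to $\theta\nu+\sum_{i=1}^nK(X_i)$, where $\theta>0$ and $K$ is a probability kernel. Berti, Dreassi, Leisen, Pratelli and Rigo characterized the kernels which make this sequence exchangeable, and showed that all regular conditional distributions for $\nu$ do so. We give a short, self-contained proof of their theorem. A single induction expresses the law of $(X_1,\ldots,X_n)$ as a sum over permutations, and this sum is visibly symmetric. The argument uses only the elementary rules of conditional expectation and works on any measurable space. The same formula leads to the stick-breaking representation, to convergence in total variation of the predictive distributions and to conjugacy, without appeal to the corresponding results for the Dirichlet process.
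\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $(S,\mathcal{B})$ is a measurable space, $\nu$ is a probability measure on $\mathcal{B}$ and $\theta>0$ is a constant. We also fix a {\em kernel} $K$, that is, a family of probability measures $K(x)$ on $\mathcal{B}$, indexed by $x\in S$, such that $x\mapsto K(x)(A)$ is measurable for every $A\in\mathcal{B}$. Our subject is a sequence $X=(X_1,X_2,\ldots)$ of $S$-valued random variables satisfying
\begin{gather}\label{urn}
X_1\sim\nu\quad\text{and}\quad P\bigl(X_{n+1}\in\cdot\mid\mathcal{F}_n\bigr)=\frac{\theta\nu(\cdot)+\sum_{i=1}^nK(X_i)(\cdot)}{n+\theta}\quad\quad\text{a.s.}
\end{gather}
for all $n\ge 1$, where $\mathcal{F}_n=\sigma(X_1,\ldots,X_n)$.

\medskip

The choice $K(x)=\delta_x$ gives the urn of Blackwell and MacQueen \cite{BMQ}. In that case $X$ is {\em exchangeable}: for each $n$, the law of $(X_1,\ldots,X_n)$ is unaffected by reordering the coordinates. For other kernels, this may or may not be so.

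\subsection{The theorem} The main theorem of Berti, Dreassi, Leisen, Pratelli and Rigo \cite[Th. 7]{BDLPR} states that, on a standard space, $X$ is exchangeable if and only if, for all $A,\,B\in\mathcal{B}$,
\begin{gather}
\int_AK(y)(B)\,\nu(dy)=\int_BK(y)(A)\,\nu(dy),\label{sym1}
\\\int_AK(y)(B)\,K(x)(dy)=\int_BK(y)(A)\,K(x)(dy)\quad\text{for }\nu\text{-almost all }x.\label{sym2}
\end{gather}
It also states that $X$ is exchangeable if $K$ is a {\em regular conditional distribution} (r.c.d.) for $\nu$ given some sub-$\sigma$-field $\mathcal{G}\subset\mathcal{B}$. This means that $K(\cdot)(A)$ is a version of $E_\nu(1_A\mid\mathcal{G})$ for every $A\in\mathcal{B}$. Exchangeable sequences of the form \eqref{urn} are called {\em kernel based Dirichlet sequences}.

\medskip

We allow the null set in \eqref{sym2} to depend on $A$ and $B$. If $\mathcal{B}$ is countably generated, as it is in \cite{BDLPR}, this makes no difference, since both sides are finite measures in each of $A$ and $B$.

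\subsection{Earlier work} The proof in \cite{BDLPR} rests on two outside results. One is the criterion of Fortini, Ladelli and Regazzini \cite[Th. 3.1]{FLR}, which calls for checking a symmetry of the two-step predictive distributions after almost every finite history. The other is a properness result of Berti and Rigo \cite[Lem. 10]{BR}, by which a r.c.d. satisfies $K(x)\{y:K(y)=K(x)\}=1$ for almost all $x$. The stick-breaking representation and the convergence in total variation are then imported from the classical case \cite{PIT}, \cite{SET}.

\medskip

Sariev and Savov \cite{SS} later proved that exchangeability forces $K$ to be a r.c.d., and they also dealt with kernels of variable total mass. Chorbadzhiyska, Sariev and Savov \cite{CSS} represented these sequences as Dirichlet process mixtures over the atoms of $\mathcal{G}$. Such a representation makes exchangeability plain, but it requires properness, a parametrization of the atoms, and the theory of the Dirichlet process.

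\subsection{Our contribution} We avoid all these tools by computing the law of $X$. Write $Kf(x)=\int f\,dK(x)$ and $(\theta)_n=\theta(\theta+1)\cdots(\theta+n-1)$. If $K$ is a r.c.d., we show that
\begin{gather}\label{cyc}
(\theta)_n\,E\Bigl\{\prod_{i=1}^nf_i(X_i)\Bigr\}=\sum_{\pi}\,\prod_{\gamma\in\pi}\,\Bigl(\theta\int\prod_{i\in\gamma}Kf_i\,d\nu\Bigr)
\end{gather}
for all bounded measurable $f_1,\ldots,f_n$. Here $\pi$ ranges over the permutations of $\{1,\ldots,n\}$ and $\gamma$ over the cycles of $\pi$, fixed points included.

\begin{itemize}

\item The right-hand side of \eqref{cyc} is symmetric in $f_1,\ldots,f_n$, so that $X$ is exchangeable. The proof of \eqref{cyc} is a one-paragraph induction, based on the fact that a $\mathcal{G}$-measurable factor can be taken out of $E_\nu(\cdot\mid\mathcal{G})$. Exceptional sets cause no work, because every function on the right is integrated against $\nu$.

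\medskip

\item A short lemma and a computation with $X_1,X_2,X_3$ give the full equivalence. Lemma \ref{lem} and Theorem \ref{main} contain the entire proof.

\medskip

\item As a complement, we deduce from \eqref{cyc} the stick-breaking representation, the convergence in total variation and the conjugacy property of \cite{BDLPR} (Theorems \ref{stick} and \ref{post}). The case $K=\delta$ is proved along with the others.

\end{itemize}

\medskip

The ingredients have a long history. For $K=\delta$, formula \eqref{cyc} is a form of the sampling formula of Ewens \cite{EW} and Antoniak \cite{ANT}; see \cite{DS} and \cite{KT} for the related moment identities. The bijection in the induction step is the Chinese restaurant construction of Dubins and Pitman, described in \cite{ALD}. Lemma \ref{lem} is known as well: see Moy \cite{MOY} and Douglas \cite{DOU} for operators, and \cite[Sect. 2.2]{CSS} and \cite{SS} for kernels. Our own step is to observe that the restaurant induction runs with any conditional expectation in place of the identity operator, so that \eqref{cyc} can be proved first and the theory derived from it.

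\section{Preliminaries}\label{prel}

The letters $f$, $g$, $f_i$ always denote bounded measurable real functions on $S$, and $\lambda(f)=\int f\,d\lambda$. Each such function is a uniform limit of simple functions. Hence, the linear identities below need only be checked on indicators.

\medskip

If $K$ is a r.c.d. for $\nu$ given $\mathcal{G}$, then $Kf$ is a version of $E_\nu(f\mid\mathcal{G})$. Therefore,
\begin{gather}\label{pull}
\nu(Kf)=\nu(f)\quad\text{and}\quad K(f\,Kg)=(Kf)\,(Kg)\quad\nu\text{-a.s.}
\end{gather}
Nothing else is needed to prove \eqref{cyc}. The next lemma links \eqref{pull} with \eqref{sym1}-\eqref{sym2}.

\begin{lem}\label{lem}
The following statements are equivalent.
\begin{itemize}
\item[(a)] $K$ is a r.c.d. for $\nu$ given some sub-$\sigma$-field of $\mathcal{B}$.
\item[(b)] Conditions \eqref{sym1}-\eqref{sym2} hold.
\item[(c)] For every $f$, one has $\nu(Kf)=\nu(f)$ and $K(Kf)=Kf$, $\nu$-a.s.
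\end{itemize}
\end{lem}

\begin{proof}
(a) $\Rightarrow$ (b). By \eqref{pull}, the left-hand side of \eqref{sym2} equals $(K1_A)(K1_B)$, $\nu$-a.s., and that of \eqref{sym1} is the $\nu$-integral of this product. Both are symmetric in $A$ and $B$.

\medskip

(b) $\Rightarrow$ (c). Take $B=S$.

\medskip

(c) $\Rightarrow$ (a). Let $(\xi,\eta)$ have law $\nu(dx)\,K(x)(dy)$. By (c), both $\xi$ and $\eta$ have law $\nu$, and each function $u=Kf$ satisfies $Ku=u$, $\nu$-a.s. Thus,
\begin{gather}\label{var}
E\bigl\{(u(\xi)-u(\eta))^2\bigr\}=2\,\nu(u^2)-2\,\nu(u\,Ku)=0.
\end{gather}
So every $Kf$ is measurable with respect to the $\sigma$-field
\begin{gather*}
\mathcal{G}=\bigl\{G\in\mathcal{B}:1_G(\xi)=1_G(\eta)\text{ a.s.}\bigr\}.
\end{gather*}
Moreover, for $A\in\mathcal{B}$ and $G\in\mathcal{G}$,
\begin{gather*}
\nu(A\cap G)=P(\eta\in A\cap G)=P(\xi\in G,\,\eta\in A)=\int_GK(x)(A)\,\nu(dx).
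\end{gather*}
\end{proof}

\section{Results}\label{res}

We begin with the main theorem, for which $(S,\mathcal{B})$ is arbitrary.

\begin{thm}\label{main}
Let $X$ satisfy \eqref{urn}. Then $X$ is exchangeable if and only if \eqref{sym1}-\eqref{sym2} hold, and if and only if $K$ is a r.c.d. for $\nu$ given some sub-$\sigma$-field of $\mathcal{B}$. In that case, the law of $X$ is given by \eqref{cyc}.
\end{thm}

\begin{proof}
By Lemma \ref{lem}, it is enough to show that (a) implies \eqref{cyc} and exchangeability, and that exchangeability implies (c).

\medskip

Assume (a), and call $M_n(f_1,\ldots,f_n)$ the left-hand side of \eqref{cyc}. For $n=1$, formula \eqref{cyc} reads $\theta\nu(f_1)=\theta\nu(Kf_1)$, which is true. Suppose it holds for $n$ and all choices of functions. Conditioning on $\mathcal{F}_n$ gives
\begin{align*}
M_{n+1}(f_1,\ldots,f_{n+1})&=\theta\nu(f_{n+1})\,M_n(f_1,\ldots,f_n)
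\\&\quad+\sum_{i=1}^nM_n(f_1,\ldots,f_i\,Kf_{n+1},\ldots,f_n).
\end{align*}
Expand each $M_n$ by \eqref{cyc} and use \eqref{pull}. In the first term, $\theta\nu(f_{n+1})=\theta\nu(Kf_{n+1})$ is the factor attached to the cycle $(n+1)$. Hence, this term is the contribution of the permutations of $\{1,\ldots,n+1\}$ which fix $n+1$. In the $i$-th summand, $Kf_i$ is replaced by $(Kf_i)(Kf_{n+1})$, which amounts to inserting $n+1$ right after $i$ in its cycle. Hence, this summand is the contribution of the permutations which send $i$ to $n+1$. Each permutation is counted exactly once, and \eqref{cyc} holds for $n+1$.

\medskip

Reordering $f_1,\ldots,f_n$ merely reorders the terms of the sum in \eqref{cyc}. Taking the $f_i$ to be indicators, we conclude that $X$ is exchangeable.

\medskip

Conversely, let $X$ be exchangeable. Since $X_2\sim\nu$,
\begin{gather*}
(1+\theta)\,\nu(f)=(1+\theta)\,E\bigl\{f(X_2)\bigr\}=\theta\nu(f)+\nu(Kf),
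\end{gather*}
so that $\nu(Kf)=\nu(f)$. Next, write $E_1$ for $E(\cdot\mid\mathcal{F}_1)$. By \eqref{urn},
\begin{align*}
(2+\theta)\,E_1\bigl\{f(X_3)\bigr\}&=\theta\nu(f)+Kf(X_1)+E_1\bigl\{Kf(X_2)\bigr\}
\\&=(1+\theta)\,E_1\bigl\{f(X_2)\bigr\}+E_1\bigl\{Kf(X_2)\bigr\}\quad\quad\text{a.s.}
\end{align*}
Since $(X_1,X_3)\sim(X_1,X_2)$, this reduces to $E_1\{f(X_2)\}=E_1\{Kf(X_2)\}$, that is,
\begin{gather*}
\theta\nu(f)+Kf(X_1)=\theta\nu(Kf)+K(Kf)(X_1)\quad\quad\text{a.s.}
\end{gather*}
The constants cancel, and (c) follows.
\end{proof}

\medskip

This completes the proof of \cite[Th. 7]{BDLPR}. The rest of the section draws consequences from \eqref{cyc}. As in \cite{BDLPR}, we now take $S$ to be a Borel subset of a Polish space and $\mathcal{B}$ its Borel $\sigma$-field. The set of probability measures on $\mathcal{B}$ carries the $\sigma$-field $\mathcal{C}$ generated by the maps $p\mapsto p(A)$. If $X$ is exchangeable, de Finetti's theorem \cite[Sect. 3]{ALD} provides a random probability measure $\mu$ such that
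\begin{gather}\label{freq}
\mu(A)=\lim_n\frac{1}{n}\,\sum_{i=1}^n1_A(X_i)\quad\quad\text{a.s. for each }A\in\mathcal{B}.
\end{gather}

Take two independent i.i.d. sequences $(W_j)$ and $(Z_j)$, with $W_1\sim$ beta$(1,\theta)$ and $Z_1\sim\nu$, and set
\begin{gather*}
V_j=W_j\prod_{i<j}(1-W_i)\quad\text{and}\quad\mu^*=\sum_jV_j\,K(Z_j).
\end{gather*}
Since $\sum_jV_j=1$ a.s., $\mu^*$ is a random probability measure. We denote its law by $\Pi(\theta,\nu)$, the kernel $K$ being fixed. We also write
\begin{gather*}
\nu_n=\frac{\theta\nu+\sum_{i=1}^nK(X_i)}{n+\theta}.
\end{gather*}

The next result is Theorem 9 of \cite{BDLPR} together with the convergence statement in Theorem 10 of that paper. We prove it by matching moments, using the distributional equation for $\mu^*$ that goes back to Sethuraman \cite{SET}.

\begin{thm}\label{stick}
If $X$ satisfies \eqref{urn} and is exchangeable, then $\mu$ has law $\Pi(\theta,\nu)$ and
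\begin{gather*}
\sup_{A\in\mathcal{B}}\,\abs{\nu_n(A)-\mu(A)}\overset{a.s.}\longrightarrow 0\quad\quad\text{as }n\rightarrow\infty.
\end{gather*}
\end{thm}

\begin{proof}
Fix $f_1,\ldots,f_n$. For $I\subset\{1,\ldots,n\}$, define
\begin{gather*}
w(I)=\theta\,\nu\Bigl(\prod_{i\in I}Kf_i\Bigr),\quad c(I)=\sum_\pi\prod_{\gamma\in\pi}w(\gamma),\quad m(I)=(\theta)_{\abs{I}}\,E\Bigl\{\prod_{i\in I}\mu^*(f_i)\Bigr\},
\end{gather*}
where $\pi$ ranges over the permutations of $I$. Empty products equal 1, so that $w(\emptyset)=\theta$ and $c(\emptyset)=m(\emptyset)=1$. Mark one point of $I$ and sort the permutations by the set $J$ on which the cycle through that point lives. Given $J$, there are $\abs{J}$ choices of the point and $(\abs{J}-1)!$ choices of the cycle. Hence,
\begin{gather}\label{rec}
\abs{I}\,c(I)=\sum_{\emptyset\ne J\subset I}\abs{J}!\,\,w(J)\,c(I\setminus J).
\end{gather}
On the other hand, $\mu^*=W_1K(Z_1)+(1-W_1)\,\mu'$, where $W_1$, $Z_1$, $\mu'$ are independent and $\mu'\sim\mu^*$. Expanding the product in $m(I)$ and using the beta integral $E\{W_1^k(1-W_1)^l\}=\theta\,k!\,(\theta)_l/(\theta)_{k+l+1}$, we get
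\begin{gather*}
(\theta+\abs{I})\,m(I)=\sum_{J\subset I}\abs{J}!\,\,w(J)\,m(I\setminus J).
\end{gather*}
The term $J=\emptyset$ is $\theta\,m(I)$. Thus $m$ satisfies \eqref{rec} too, and $m=c$ by induction on $\abs{I}$. By \eqref{cyc},
\begin{gather}\label{mom}
E\Bigl\{\prod_{i=1}^nf_i(X_i)\Bigr\}=E\Bigl\{\prod_{i=1}^n\mu^*(f_i)\Bigr\}.
\end{gather}

Given the sequences $V=(V_j)$ and $Z=(Z_j)$, draw i.i.d. pairs $(L_i,X_i^*)$ with
\begin{gather*}
P\bigl(L_i=j,\,X_i^*\in A\mid V,Z\bigr)=V_j\,K(Z_j)(A).
\end{gather*}
The $X_i^*$ are conditionally i.i.d. with law $\mu^*$, so $X^*\sim X$ by \eqref{mom}. By the strong law of large numbers, \eqref{freq} holds for $(X^*,\mu^*)$. Therefore $(X,\mu)\sim(X^*,\mu^*)$, which proves the first assertion.

\medskip

For the second, it suffices to consider $(X^*,\mu^*)$, because the supremum may be taken over a countable generating field. The pair $(Z_{L_i},X_i^*)$ has law $\nu(dx)\,K(x)(dy)$. Applying \eqref{var} to the indicators of the sets in that field, we obtain $K(X_i^*)=K(Z_{L_i})$ a.s. Consequently, if $p_{n,j}$ is the relative frequency of $j$ among $L_1,\ldots,L_n$,
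\begin{gather*}
\sup_{A\in\mathcal{B}}\,\Abs{\frac{\theta\nu(A)+\sum_{i=1}^nK(X_i^*)(A)}{n+\theta}-\mu^*(A)}\le\frac{\theta}{n+\theta}+\sum_j\,\abs{p_{n,j}-V_j}\quad\quad\text{a.s.}
\end{gather*}
Since $p_{n,j}\rightarrow V_j$ a.s. for every $j$, the last sum vanishes in the limit by Scheff\'e's lemma.
\end{proof}

\medskip

Finally, we obtain the conjugacy property \cite[Th. 13]{BDLPR}. We restart the urn at time $n$, as is done there. The point to be checked is that $K$ is a r.c.d. for $\nu_n$ as well, and condition (c) makes this easy.

\begin{thm}\label{post}
If $X$ satisfies \eqref{urn} and is exchangeable, then
\begin{gather*}
P(\mu\in C\mid\mathcal{F}_n)=\Pi(n+\theta,\nu_n)(C)\quad\quad\text{a.s. for all }C\in\mathcal{C}\text{ and }n\ge 1.
\end{gather*}
\end{thm}

\begin{proof}
Let $F$ be the set of $x\in S$ such that $K(Kf)(x)=Kf(x)$ for all $f$. It is enough to test the indicators of a countable generating field, so $F\in\mathcal{B}$ and $\nu(F)=1$ by (c). Since $X_i\sim\nu$ and $\nu(K1_F)=\nu(F)=1$, almost surely $X_i\in F$ and $K(X_i)(F)=1$ for every $i$. On this event,
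\begin{gather*}
\nu_n(F)=1\quad\text{and}\quad\nu_n(Kf)=\nu_n(f)\quad\text{for all }f.
\end{gather*}
In other words, (c) holds with $\nu_n$ in place of $\nu$. Conditionally on $\mathcal{F}_n$, the sequence $(X_{n+1},X_{n+2},\ldots)$ satisfies \eqref{urn} with $(n+\theta,\nu_n)$ in place of $(\theta,\nu)$, and its limit frequencies are those of $X$. The conclusion follows by applying Theorems \ref{main} and \ref{stick} to this sequence.
\end{proof}

\section{Remarks and examples}

We close with two remarks and two examples.

\begin{itemize}

\item\textbf{Three observations suffice.} The converse part of Theorem \ref{main} used only $X_2\sim X_1$ and $(X_1,X_3)\sim(X_1,X_2)$. Under \eqref{urn}, these two conditions are thus equivalent to exchangeability. This recovers the result of \cite{CSS} that a conditionally identically distributed sequence of the form \eqref{urn} is exchangeable. Theorem \ref{main} also contains the characterization in \cite{SS} in the case of probability kernels.

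\medskip

\item\textbf{The other results of \cite{BDLPR}.} The zero-one laws for $\mu$ and the two central limit theorems are deduced there from the stick-breaking representation. Those deductions apply without change after Theorem \ref{stick}, and we do not repeat them.

\end{itemize}

\medskip

\begin{ex}
Two observations do not suffice. Let $\nu$ be uniform on $S=\{0,1\}$ and $K(x)=\delta_{1-x}$. Then \eqref{sym1} holds and $(X_1,X_2)\sim(X_2,X_1)$. However, $K(Kf)=f$ differs from $Kf$ unless $f$ is constant, so $X$ is not exchangeable.
\end{ex}

\begin{ex}
Let $\mathcal{H}\subset\mathcal{B}$ be a countable partition of $S$ into sets of positive $\nu$-measure, and let $K(x)=\nu(\cdot\mid H)$ for $x\in H\in\mathcal{H}$. Take measurable sets $A_i\subset H_i\in\mathcal{H}$, and let $n_H$ be the number of $i\le n$ with $H_i=H$. Since $K1_{A_i}=\nu(A_i\mid H_i)\,1_{H_i}$, a permutation contributes to \eqref{cyc} only if $H_i$ is constant along each of its cycles. Moreover, \eqref{cyc} with all $f_i=1$ says that the sum of $t^{\#\text{cycles}}$ over the permutations of $k$ points is $(t)_k$. Therefore,
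\begin{gather*}
P(X_1\in A_1,\ldots,X_n\in A_n)=\frac{\prod_{H\in\mathcal{H}}\bigl(\theta\nu(H)\bigr)_{n_H}}{(\theta)_n}\,\prod_{i=1}^n\nu(A_i\mid H_i).
\end{gather*}
Thus, the cells are drawn from an ordinary P\'olya urn, and each observation is then sampled from $\nu$ conditioned on its cell, in agreement with \cite{BDLPR} and \cite{SS}.
\end{ex}

\end{document}
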